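\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\dr}{\mathrm{dr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Comment on the Existence of Quantum Dark Solitons at Arbitrary Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

We prove three facts about Lieb's type-II excitations in a long ring of bosons with contact repulsion of any finite strength: each appears in a single measurement of the atoms' positions as a pointlike notch from which a definite number of atoms is missing; the notch can be located and weighed in that one measurement, at any time; and notches leave collisions with their weights and velocities unchanged. We also show that type-I excitations cannot be reliably detected in the same long-wavelength data. Mishmash and Carr~\cite{reply} asked whether a robust, elastically colliding density notch exists at medium to strong coupling. These results answer yes, with lengths resolved on the scale of the ring.

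Dziarmaga \textit{et al.}~\cite{comment} showed, near the mean-field limit, that a soliton may fill in on average and still be present in every shot. Mishmash and Carr objected that this does not settle the strongly correlated case, and pointed to yrast states~\cite{kanamoto} as the objects to study there. Since then Delande and Sacha~\cite{delande} have simulated single shots at weak coupling, and Syrwid \textit{et al.}~\cite{syrwid} have done so for type-II states of eight atoms, up to strong coupling. Wave packets of holes have been studied through their mean density, numerically at finite coupling, by Sato \textit{et al.}~\cite{sato}, Shamailov and Brand~\cite{shamailov}, Ishiguro \textit{et al.}~\cite{ishiguro}, who treated collisions, and most recently in~\cite{sarvi,kaneko}. The mean notch spreads, so it has a finite lifetime. To our knowledge, the single-shot statistics of these states at fixed coupling and large particle number have not been derived before, nor has their threshold for detection.

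The picture of a point depletion in a phonon field is the one postulated in mobile impurity theory~\cite{impurity}; here it is derived from the Bethe states. De Nardis and Panfil~\cite{denardis} found the small-momentum limit of the one-pair density form factor in thermodynamic states, and argued that one pair dominates. We need this dominance in norm, for states with sharp Fermi points and isolated holes. To prove it we combine Slavnov's determinant~\cite{slavnov} with a continuum version of Pozsgay's construction of currents~\cite{pozsgay}.

We take $N$ bosons on a ring of length $L$, with~\cite{lieb}
\[
H=-\sum_l\partial_{x_l}^2+2c\sum_{l<l'}\delta(x_l-x_{l'}).
\]
Both $n=N/L$ and $0<c<\infty$ stay fixed as $N\to\infty$. Let $\theta(\lambda)=2\arctan(\lambda/c)$ and $K=\theta'$, and define dressing on the whole real line by
\begin{equation}
f^{\dr}(\lambda)=f(\lambda)+\frac1{2\pi}\int_{-q}^qK(\lambda-\mu)f^{\dr}(\mu)\,d\mu .
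\label{dress}
\end{equation}
Put $Z=1^{\dr}$, $u=\lambda^{\dr}$ and $v=2u/Z$. The Fermi rapidity $q$ is fixed by $\int_{-q}^qZ=2\pi n$. We write $Z_F=Z(q)$; its square is the Luttinger parameter~\cite{haldane}.

The Neumann series for (\ref{dress}) converges. Convolving $K$ with the indicator of a symmetric interval gives a strictly decreasing function of $|\lambda|$. By induction each term of the series for $Z$, restricted to $[-q,q]$, is a positive mixture of such indicators. So $Z$ decreases strictly with $|\lambda|$, and
\begin{equation}
Z(\omega)\gtrless Z_F\quad\text{for}\quad|\omega|\lessgtr q .
\label{mono}
\end{equation}
Since $K(\lambda-\mu)>K(\lambda+\mu)$ for $\lambda,\mu>0$, the odd function $u$ obeys $u(\lambda)\ge\lambda$ for $\lambda>0$.

An eigenstate is specified by a set $I$ of $N$ labels $m\in\mathbb Z+(N-1)/2$. Its roots solve $\xi_I(\lambda_m)=m$, where
\[
2\pi\xi_I(\lambda)=L\lambda+\sum_{m\in I}\theta(\lambda-\lambda_m).
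\]
The same equation defines $\lambda_m$ for vacant labels. The energy is $E_I=\sum_{m\in I}\lambda_m^2$, the momentum is $P_I=(2\pi/L)\sum_{m\in I}m$, and $Z_I=2\pi\xi_I'/L$ lies between $1$ and $1+2n/c$. With the roots numbered in increasing order, the state $|I\rangle$ is, for $0\le x_1<\dots<x_N<L$, a positive multiple of
\[
\sum_{\pi}\operatorname{sgn}\pi\,\exp\Big[i\sum_l\lambda_{\pi l}x_l+\frac i2\sum_{l<l'}\theta(\lambda_{\pi l'}-\lambda_{\pi l})\Big].
\]
These states form an orthonormal basis~\cite{dorlas}, and the ground state is the sea $I_0=\{|m|<N/2\}$. We identify $|I\rangle$ with the ordered product of fermion operators $b_m^\dagger$, $m\in I$, acting on a vacuum.

Fix distinct rapidities $\omega_1,\dots,\omega_r\ne\pm q$. Set $\sigma_\alpha=-1$ if $|\omega_\alpha|<q$ (a hole, type II) and $\sigma_\alpha=+1$ otherwise (a particle, type I). Let $m_\alpha$ be a label nearest to $\xi_{I_0}(\omega_\alpha)$. For $\nu\in\mathbb Z^r$ define $|\nu\rangle$ by applying $b_{m_\alpha-\nu_\alpha}$ for each hole and $b^\dagger_{m_\alpha+\nu_\alpha}$ for each particle, in a fixed order, to a sea whose right edge has been moved so as to leave $N$ atoms. A single hole gives an yrast state. Let $E(\nu)$ be the energy. For fixed, normalized, finitely supported amplitudes $\Phi_\nu$, the evolving state and its envelope are
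\begin{align*}
|\Psi(t)\rangle&=\sum_\nu\Phi_\nu e^{-iE(\nu)t}|\nu\rangle,\\
\Phi(\vartheta,t)&=\sum_\nu\Phi_\nu e^{i\nu\cdot\vartheta-iE(\nu)t}.
\end{align*}
One shot returns positions $x_1,\dots,x_N$, and hence the density modes $\rho_j=\sum_le^{2\pi ijx_l/L}$.

\textit{Theorem 1.} For every $R$, the mean in $\Psi(t)$ of any bounded continuous function of $\rho_1,\dots,\rho_R$ differs by $o(1)$, uniformly in $t\in\mathbb R$, from its mean under
\begin{equation}
\rho_j=Z_F\sqrt j\,g_j+\sum_{\alpha=1}^r\sigma_\alpha Z(\omega_\alpha)e^{ij\vartheta_\alpha}.
\label{law}
\end{equation}
Here the $g_j$ are independent complex Gaussians with density $e^{-|g|^2}/\pi$, and $\vartheta$ is independent of them, with density $|\Phi(\vartheta,t)|^2/(2\pi)^r$.

Thus each shot consists of the ground-state noise and, for each hole, a deficit of $Z(\omega_\alpha)$ atoms at the point $L\vartheta_\alpha/2\pi$. To find the deficits we use a logarithmic filter, akin to Dyson's statistic for missing levels~\cite{mehta}:
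\[
D_R(\varphi)=-\frac1{h_R}\operatorname{Re}\sum_{j=1}^R\frac{\rho_je^{-ij\varphi}}{j},\qquad h_R=\sum_{j=1}^R\frac1j .
\]

\textit{Theorem 2.} Under (\ref{law}) the following hold uniformly in $t$ and $N$. (i) For every arc $A$, as $R\to\infty$, the difference
\[
\max\{Z_F,\max_AD_R\}-\max\{Z_F,\max_{\vartheta_\alpha\in A}Z(\omega_\alpha)\}
\]
tends to zero in probability. (ii) If there are no holes, the law of the whole sequence $(\rho_j)$ is absolutely continuous with respect to its ground-state law, the case $r=0$.

Take $N\to\infty$, then $R\to\infty$, and then divide the ring into ever smaller arcs. By (\ref{mono}) and (i), one shot gives the number, positions and weights of all the holes, with probability tending to one. This includes a single yrast state, whose mean density is exactly flat. By (ii), no test based on these modes separates a type-I state from the ground state with vanishing error. The threshold for detection lies exactly at the Fermi point, at every coupling.

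\textit{Theorem 3.} With $p_\alpha=2\pi\nu_\alpha/L$, there are $v^N_\alpha\to v(\omega_\alpha)$ such that, up to $o(L^{-2})$,
\begin{equation}
E(\nu)-E(0)=\sum_\alpha\Big[v^N_\alpha p_\alpha+\frac{\sigma_\alpha v'(\omega_\alpha)}{2Z(\omega_\alpha)}p_\alpha^2\Big].
\label{disp}
\end{equation}
Consequently, for $t=O(L)$ and uniformly in $t_0$, the density $|\Phi(\cdot,t_0+t)|^2$ is, up to $o(1)$, the density $|\Phi(\cdot,t_0)|^2$ with each $\vartheta_\alpha$ advanced by $2\pi v(\omega_\alpha)t/L$.

Holes with rapidities of opposite sign move in opposite directions and meet repeatedly. However many collisions precede $t_0$, the same notches are found afterwards, with the same weights and velocities and on the same noise. For $t\sim L^2$ the quadratic term in (\ref{disp}) spreads the envelope, as in the theory of Shamailov and Brand. The mean notch then changes shape, while the notch in each shot is unaffected.

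The proofs rest on an operator statement. Call a sequence $I=I(N)$ admissible if it differs from $I_0$ in a bounded number of labels, all of size $O(L)$.

\textit{Proposition.} For admissible $I$ and fixed $j\ne0$,
\begin{equation}
\Big\|\rho_j|I\rangle-\sum_mZ(\lambda_m)b^\dagger_{m+j}b_m|I\rangle\Big\|\to0 .
\label{prop}
\end{equation}

To prove it, put $k=2\pi j/L$. A final state $J$, with roots $\mu_m$, has weight $w_J=|\langle J|\rho_j|I\rangle|^2$, which vanishes unless $P_J=P_I+k$. From $[H,\rho_j]=k^2\rho_j-2ik\sum_le^{ikx_l}\partial_{x_l}$ we get
\[
\|(H-E_I)\rho_j|I\rangle\|\le k^2N+2|k|\sqrt{NE_I}\le C_0 .
\]
So the states with $E_J>E_I+\mathcal E$ have total weight at most $C_0^2/\mathcal E^2$. We let $\mathcal E\to\infty$ at the end. Until then $J$ lies in the \textit{window} $P_J=P_I+k$, $E_J\le E_I+\mathcal E$. Constants $C$ may depend on $\mathcal E$, but not on $J$ or $N$. Let $d=\sum_l|\mu_l-\lambda_l|$, with both sets of roots in increasing order.

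\textit{Lemma 1.} For $J=I$ and for all $J$ in the window, the roots are bounded and
\begin{equation}
\sum_{m\in J}f(\mu_m)=\frac L{2\pi}\int_{-q}^qfZ+O(1),
\label{roots}
\end{equation}
uniformly over $f$ with bounded $f(0)$ and Lipschitz constant. Moreover
\begin{equation}
d\le C,\qquad\sum_{m\in I\triangle J}\big||m|-N/2\big|\le CL .
\label{budget}
\end{equation}

\textit{Proof.} Call $m$ a defect of $J$ if it is occupied with $|\mu_m|>q$ (sign $+$) or vacant with $|\mu_m|\le q$ (sign $-$). Express $f$ through $f^{\dr}$ by (\ref{dress}), and use $\sum_{m\in J}K(\lambda-\mu_m)=2\pi\xi_J'(\lambda)-L$. Then replace $\int_{-q}^qf^{\dr}d\xi_J$ by its Riemann sum over labels. The error is controlled by the supremum and variation of $f^{\dr}$ on $[-q,q]$. Since $\int_{-q}^qf^{\dr}=\int_{-q}^qfZ$, we obtain
\begin{equation}
\sum_{m\in J}f(\mu_m)=\frac L{2\pi}\int_{-q}^q\!fZ+\sum_{\rm def}\pm f^{\dr}(\mu_m)+O(1).
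\label{def}
\end{equation}
The same identity holds for any bounded interval, with the dressing and defects defined by that interval.

Apply it first to $I$ and the interval with ends $q_\pm=\xi_I^{-1}(\pm N/2)$. These ends and all roots are bounded, because $|\xi_I(\lambda)-L\lambda/2\pi|\le N/2$. There are boundedly many defects. The integral $\int_{-q}^qZ$ grows with $q$ at rate at least $2$, so $f=1$ gives $q_+-q_-=2q+O(1/L)$. Since $P_I=O(1)$, the choice $f=\lambda-(q_++q_-)/2$ gives $q_++q_-=O(1/L)$. Hence $\xi_I(\pm q)=\pm N/2+O(1)$. So $I$ has boundedly many defects relative to $[-q,q]$, and satisfies (\ref{roots}).

Next take $f=\lambda^2-\text{const}$, with the constant chosen so that $\varepsilon=f^{\dr}$ vanishes at $\pm q$. Integration by parts gives $\varepsilon'=2u$. Thus $\varepsilon$ has the sign of $|\lambda|-q$, and $|\varepsilon|\ge|\lambda^2-q^2|$. Subtracting (\ref{def}) for $I$ from (\ref{def}) for $J$ gives $\sum_{\rm def}|\varepsilon(\mu_m)|\le C$. The roots of $J$ are therefore bounded, and
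\begin{equation}
\sum_{\rm def}\big||\mu_m|-q\big|\le C .
\label{near}
\end{equation}
For Lipschitz $f$, the defect sum in (\ref{def}) is then $n_+f^{\dr}(q)+n_-f^{\dr}(-q)+O(1)$, where $n_\pm$ are the signed numbers of defects on the two half-lines. Since $N$ and $P_J$ are known, $f=1$ and $f=\lambda$ give $n_+\pm n_-=O(1)$. This proves (\ref{roots}).

The distance $d$ is the supremum of $\sum f(\mu_l)-\sum f(\lambda_l)$ over $1$-Lipschitz $f$, so $d\le C$. It follows that $\xi_J(\pm q)=\pm N/2+O(1)$. All but boundedly many labels of $I\triangle J$ are thus defects of $J$, and (\ref{near}) gives the second bound in (\ref{budget}). $\square$

\textit{Lemma 2.} There is $\delta\in(0,1/4]$ such that, with $\eta=L^{-\delta}$, the states in the window with $\sup|\xi_J-\xi_I|>\eta$ have total weight $O(1/L)$.

\textit{Proof.} With $\psi$ the Bose field and $\kappa>0$, the monodromy matrix at imaginary spectral parameter is
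\[
M(y,x)=\;:\!\mathcal P\exp\int_x^y\begin{pmatrix}0&\sqrt c\,\psi^\dagger\\ \sqrt c\,\psi&-\kappa\end{pmatrix}\!:\,,
\]
with indices $0,1$ and later points to the left. We use its standard properties~\cite{kbi,vlaar}. Its entries are bounded at fixed particle number and commute on disjoint intervals. The operator $T=\tr M(L,0)$ is diagonal in the Bethe basis, with eigenvalues
\[
\tau_J=\Lambda_J(\kappa)+e^{-\kappa L}\prod_{m\in J}\Big(1-\frac c{\kappa+i\mu_m}\Big),
\]
where $\Lambda_J(z)=\prod_{m\in J}[1+c/(z+i\mu_m)]$. The second term is at most $e^{-\kappa L}|\Lambda_J|$ in modulus. Finally, with a prime denoting a second parameter $\kappa'$,
\[
\mathsf R\,M_1M_2'=M_2'M_1\,\mathsf R,\qquad\mathsf R=\kappa'-\kappa+c\Pi,
\]
where $\Pi$ swaps the two auxiliary spaces. We take $\kappa\in[1,2]$ and $\kappa'\in[c+3,c+4]$, so that $\mathsf R^{-1}$ is bounded.

Let $M^x=M(x,0)M(L,x)$, and define
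\begin{align*}
G_x&=\tr[M(L,x)\partial_\kappa M(x,0)]=-\int_0^xM^y_{11}\,dy,\\
\Omega_x&=\Tr_{12}[\mathsf R^{-1}M^x_1M^{x\prime}_2].
\end{align*}
Write $X=M_1M_2'$ and $Y=M_2'M_1=\mathsf RX\mathsf R^{-1}$ on $[0,x]$. Following~\cite{pozsgay}, we differentiate this relation:
\[
\partial_\kappa Y=\mathsf R\,(\partial_\kappa X-\mathsf R^{-1}X+X\mathsf R^{-1})\,\mathsf R^{-1}.
\]
Multiplying by the undifferentiated relation on $[x,L]$ and tracing gives $[T',G_x]=\Omega_0-\Omega_x$.

Each term of $T$ is indexed by disjoint arcs of the ring. It removes an atom at the start of each arc and creates one at its end, with a positive weight. The terms whose arcs cover $y$ make up $M^y_{11}$. Hence $[\rho_j,T]=ik\int_0^Le^{iky}M^y_{11}dy$. Integrating by parts, and using $[T',G_L]=0$,
\begin{equation}
[T',[\rho_j,T]]=k^2\int_0^Le^{ikx}\,\Omega_x\,dx .
\label{double}
\end{equation}

The operator $\Omega_x$ is a bounded linear combination of $TT'$ and $\tr(M^xM^{x\prime})$, and all entries of $M^x$ have nonnegative kernels. Write $A\preceq B$ if $B-A$ has a nonnegative kernel. The diagonal entries of $M^x$ are $\preceq T$. Let $f^\pm_x(x\pm y)=\sqrt c\,e^{-y}$ for $0<y<L$. Isolating the first creation in $M^x_{01}$ and the last annihilation in $M^x_{10}$ gives
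\begin{align*}
M^x_{01}&\preceq\psi^\dagger(f_x^+)T\preceq T\psi^\dagger(f_x^+),\\
M^x_{10}&\preceq T\psi(f_x^-)\preceq\psi(f_x^-)T,
\end{align*}
where the last steps hold because contractions are nonnegative. The off-diagonal part of $\tr(M^xM^{x\prime})$ is therefore $\preceq T\{\psi^\dagger(f_x^+),\psi(f_x^-)\}T'$. The integral of this anticommutator over $x$ is a constant $O(L)$ plus the second quantization of a bounded convolution, so its norm is $O(L)$. Thus (\ref{double}) has norm at most $Ck^2L\|T\|\|T'\|$ on $N$ particles.

Both $T$ and $T^\dagger$ have nonnegative kernels and have the positive ground state as an eigenvector. By Schur's test $\|T\|=\tau_{I_0}$, which is at most $C|\Lambda_I(\kappa)|$ by (\ref{roots}). With $\Delta_J=\Lambda_J/\Lambda_I-1$, applying (\ref{double}) to $|I\rangle$ now gives
\[
\sum_{J\in\text{window}}w_J\,|\Delta_J(\kappa)|^2|\Delta_J(\kappa')|^2\le C/L^2 .
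\]
The exponentially small terms were absorbed using $\sum w_J\le N^2$. Integrate over $\kappa$ and $\kappa'$. Apart from states of total weight $C/L$, we have $\int|\Delta_J|^2\le L^{-1/2}$ on one of the two intervals.

Fix such a $J$, and let $B$ bound all roots. Then $\Delta_J(z)=e^{Q(z+c)-Q(z)}-1$, where
\[
Q(z)=\sum_l\int_{\lambda_l}^{\mu_l}\frac{i\,dy}{z+iy}.
\]
Since $d\le C$, the function $\Delta_J$ is analytic and bounded by $C$, infinity included, outside the rectangle $-2c\le\operatorname{Re}z\le\min(c,1)/2$, $|\operatorname{Im}z|\le B+1$. Its derivative is bounded on the good interval, so $|\Delta_J|\le CL^{-1/6}$ there.

Choose $B'$ so that the rectangle lies in $|z|<B'$. The two-constants theorem gives $|\Delta_J|\le CL^{-2\delta}$, for some $\delta>0$, on the connected set $\{\operatorname{Re}z\ge c\}\cup\{|z|\ge B'\}$. The exponent $Q(z+c)-Q(z)$ has a double zero at infinity, so it is $O(L^{-2\delta}|z|^{-2})$ on this set. Summing over $z,z+c,z+2c,\dots$ gives $|Q(z)|\le CL^{-2\delta}$ for $\operatorname{Re}z\ge c$. The lemma follows from $\xi_J(\lambda)-\xi_I(\lambda)=-\pi^{-1}\operatorname{Im}Q(c-i\lambda)$. $\square$

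\textit{Proof of the Proposition.} By Lemma 2 we may assume $\sup|\xi_J-\xi_I|\le\eta$. We use Slavnov's scalar product~\cite{slavnov} of the eigenstate $J$ with the Bethe function of roots $\lambda_m-s/L$, together with the Gaudin--Korepin norm~\cite{kbi}. For real $s$, in our phase convention, they read
\begin{equation}
\langle J|e^{-is\sum_l(x_l/L-1/2)}|I\rangle=\frac{W\det S}{\sqrt{\Gamma_I\Gamma_J}} .
\label{slav}
\end{equation}
The rows are $m\in I$ and the columns are $m'\in J$, in increasing order. With $y=\lambda_m-s/L-\mu_{m'}$ and $\phi_m=\pi[\xi_J(\lambda_m-s/L)-m]$,
\begin{align*}
S_{mm'}&=\frac{K(y)\,[(c/y)\sin\phi_m-\cos\phi_m]}{L\sqrt{Z_I(\lambda_m)Z_J(\mu_{m'})}},\\
K^I_{mm'}&=\frac{K(\lambda_m-\lambda_{m'})}{L\sqrt{Z_I(\lambda_m)Z_I(\lambda_{m'})}},\\
W&=\prod_{l,l'}\frac{|c+i(\lambda_l-s/L-\mu_{l'})|}{|c+i(\lambda_l-\lambda_{l'})|^{\frac12}|c+i(\mu_l-\mu_{l'})|^{\frac12}} .
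\end{align*}
Here $\Gamma_I=\det(1-K^I)$ is taken over $I\times I$, and the singularity at $y=0$ is removable. By the Fourier series of $x$ on $(0,L)$, the derivative of (\ref{slav}) at $s=0$ is $\langle J|\rho_j|I\rangle/2\pi j$.

At $s=0$, $\ln W$ is a double difference of $\frac12\ln|c+iy|$, so $|\ln W|\le d^2/2c^2$. On $I\times I$, the matrix $K^I$ is positive semidefinite and has bounded trace. It is similar to a nonnegative matrix with row sums $1-1/Z_I(\lambda_m)$, so its norm is bounded away from $1$. Hence $\Gamma_I\ge1/C$, and likewise $\Gamma_J\ge1/C$. Also, for every principal submatrix, $(1-K^I)^{-1}-1$ has entries $O(1/L)$.

The definition of $\phi_m$ gives $\phi_m+\pi(m-m')=Ly\bar Z/2$, where $\bar Z$ is the mean of $Z_J$ between $\mu_{m'}$ and $\lambda_m-s/L$. The function $Z_J$ has a bounded derivative, and $Z_J-Z_I=O(d/L)$. Therefore, for complex $|s|\le\eta$, we have $\phi_m=O(\eta)$ and
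\begin{multline}
S_{mm'}=\frac{\sin\phi_m}{\phi_m+\pi(m-m')}-K^I_{mm'}\\
+O\Big(\frac{\eta+d\,\delta_{mm'}}{L}\Big).
\label{sinc}
\end{multline}

Let $U=I\cap J$, $\mathcal H=I\setminus J$ and $\mathcal P=J\setminus I$. At $s=0$ the first term of (\ref{sinc}) has squared sum $1$ over all $m'$, and absolute sum $O(1+\eta\ln L)$ over $J$. The remaining entries are $O(1/L)$. Each row of $S_{UU}$ thus has squared norm at most $1+C/L$, and Hadamard's inequality gives $|\det S_{UU}|\le C$ at $s=0$.

For matrices on our $O(L)$ labels put $\|A\|_*=\max(1+|m-m'|)|A_{mm'}|$. Then $\|AB\|_*\le C\ln L\,\|A\|_*\|B\|_*$ and $\|A\|\le C\ln L\,\|A\|_*$. By (\ref{sinc}), $S=1-K^I+\mathsf E$ with $\|\mathsf E\|_*\le C\eta$, while $K^I$ and $(1-K^I_{UU})^{-1}$ have bounded $*$-norm. A Neumann series shows that $S_{UU}^{-1}$ exists and has bounded operator norm for $|s|\le\eta$. It also shows that the Schur complement
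\[
\Sigma=S_{\mathcal{HP}}-S_{\mathcal HU}S_{UU}^{-1}S_{U\mathcal P}
\]
differs from its value at $\mathsf E=0$ by $O(\eta\ln^4L)$ in $*$-norm. That value has entries $O(1/L)$, so
\begin{equation}
|\Sigma_{hp}|\le\frac CL+\frac{C\eta\ln^4L}{|h-p|}.
\label{schur}
\end{equation}
Orthogonality forces $\det\Sigma=0$ at $s=0$. Hence
\begin{equation}
\langle J|\rho_j|I\rangle=\pm2\pi j\,\frac{W\det S_{UU}}{\sqrt{\Gamma_I\Gamma_J}}\,\partial_s\det\Sigma\,\Big|_{s=0},
\label{ff}
\end{equation}
where the sign is that of moving the rows $\mathcal H$ and columns $\mathcal P$ to the front.

Consider first the states with $\ell=|\mathcal H|\ge2$ pairs. Cauchy's estimate gives $w_J\le C\eta^{-2}\max_{|s|=\eta}|\det\Sigma|^2$. Also $|\det\Sigma|^2\le\ell!\sum\prod|\Sigma_{hp}|^2$, the sum being over matchings of $\mathcal H$ with $\mathcal P$. Put $t_m=\exp(-\beta\,||m|-N/2|/L)$. By (\ref{budget}), $\prod_{m\in I\triangle J}t_m\ge e^{-C\beta}$. So the $\ell$-pair states have total weight at most
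\[
\frac{Ce^{C\beta}}{\eta^2}\sum\prod_{i=1}^\ell\Big[\frac{Ct_{h_i}t_{p_i}}{L^2}+\frac{C\eta^2\ln^8L}{(h_i-p_i)^2}\Big].
\]
The sum runs over ordered lists of $h_i\in I$, $p_i\notin I$ with $\sum_i(p_i-h_i)=j$.

Summed freely over $(h,p)$, the first term in the bracket gives at most $C/\beta^2$, and we fix $\beta$ so that this is below $1/4$. The second gives $O(\eta^2\ln^9L)$, because $I$ consists of boundedly many blocks. Expand the product. Whenever a factor of the first kind occurs, we use the constraint to eliminate its $p_i$, and its sum drops to $C/L$. All $\ell\ge2$ together therefore weigh at most
\[
\frac C{\eta^2}\sum_{\ell\ge2}\Big[(C\eta^2\ln^9L)^\ell+\frac{\ell\,2^{-\ell}}L\Big]\to0 .
\]

There remain the boundedly many states with one pair, $p=h+j$. Treat the labels as real variables. The Bethe equations give $\mathsf G\,d\lambda=2\pi\,dm$, where the Gaudin matrix $\mathsf G$ is $L$ plus a graph Laplacian. Its inverse has $\ell^1$ norm $1/L$, so $d\le2\pi|j|/L$. Hence $\xi_J-\xi_I=O(1/L)$ and $W\to1$. In particular these states pass all the restrictions made above.

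At $s=0$, (\ref{sinc}) now holds with $C/L$ in place of $\eta$. So $\|\mathsf E\|_*=O(1/L)$, and the diagonal of $\mathsf E$ is $O(L^{-2})$. The trace and Hilbert--Schmidt norm of $(1-K^I_{UU})^{-1}\mathsf E_{UU}$ then tend to zero, and $\det S_{UU}/\det(1-K^I_{UU})\to1$. The same argument applies with $1-K^J_{UU}$ in place of $S_{UU}$. Deleting one row and column changes $\Gamma_I$ and $\Gamma_J$ by factors $1+O(1/L)$. The fraction in (\ref{ff}) thus tends to $1$.

For $|s|\le\eta$ we have $\phi_h=-sZ_I(\lambda_h)/2+O(1/L)$. The row $S_{hU}$ and the column $S_{Up}$ have norm $O(\eta+L^{-1/2})$. Hence
\[
\Sigma(s)=\frac{sZ_I(\lambda_h)}{2\pi j}+O(\eta^2+1/L).
\]
Cauchy's estimate and (\ref{roots}) give $2\pi j\,\Sigma'(0)=Z(\lambda_h)+o(1)$. The sign in (\ref{ff}) equals $\langle J|b_p^\dagger b_h|I\rangle$. Letting $\mathcal E\to\infty$ proves (\ref{prop}). $\square$

\textit{Proof of Theorem 1.} Let $\mathcal D$ be the formal span of the states $|\nu\rangle$, with finitely many particle--hole pairs added at each edge of the sea. For large $N$, each finite-dimensional subspace of $\mathcal D$ is realized isometrically by admissible Bethe states. We represent $|\nu\rangle$ by $e^{i\nu\cdot\vartheta}$.

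On a vector of $\mathcal D$ only finitely many terms of the sum in (\ref{prop}) act, and their rapidities tend to $\omega_\alpha$ or to $\pm q$. Near $m_\alpha$, the sum $\sum b^\dagger_{m+j}b_m$ sends $b_h$ to $-b_{h-j}$ and $b^\dagger_p$ to $b^\dagger_{p+j}$, so it multiplies by $\sigma_\alpha e^{ij\vartheta_\alpha}$. At the two edges it gives the usual bosons $a_j$ of a linear Fermi sea~\cite{haldane}, whose vacuum is the unexcited edge. Hence $\rho_j$ converges on each vector of $\mathcal D$ to
\[
Z_F\sqrt{|j|}\,(a_j^\dagger+a_{-j})+\sum_\alpha\sigma_\alpha Z(\omega_\alpha)e^{ij\vartheta_\alpha}.
\]
These operators commute. Their joint law in the product of $\Phi$ with the boson vacuum is (\ref{law}).

Let $A_N$ be a real combination of the real and imaginary parts of $\rho_1,\dots,\rho_R$, and let $A$ be its limit. For $\chi\in\mathcal D$ and nonreal $z$,
\[
\|(A_N-z)^{-1}(A-z)\chi-\chi\|\le\frac{\|(A-A_N)\chi\|}{|\operatorname{Im}z|}\to0 .
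\]
The space $\mathcal D$ consists of analytic vectors for $A$, so $(A-z)\mathcal D$ is dense. The resolvents therefore converge on $\mathcal D$, and so do the spectral measures. The Cram\'er--Wold theorem gives the joint law. The convergence is uniform on the unit sphere of a finite-dimensional subspace, and $\Psi(t)$ stays in one such sphere for all $t$. $\square$

\textit{Proof of Theorem 2.} The function $|\Phi|^2$ is bounded by the size of the support of $\Phi_\nu$. It therefore suffices to treat independent uniform $\vartheta_\alpha$.

For (i), condition on positions that are distinct from each other and from the ends of $A$. Excitation $\alpha$ contributes $-\sigma_\alpha Z(\omega_\alpha)C_R(\varphi-\vartheta_\alpha)$ to $h_RD_R$, where, for $|x|\le\pi$,
\[
C_R(x)=\sum_{j\le R}\frac{\cos jx}{j}=\ln\min(R,1/|x|)+O(1).
\]
In an upper bound for $D_R$ the particles can thus be dropped.

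By Rice's formula, a centered stationary Gaussian trigonometric polynomial of degree $R'$ and variance $V$ exceeds $y>0$ on an arc of length $\ell$ with probability at most $(1+\ell R')e^{-y^2/2V}$. Take an arc of length $O(R^{-a})$, with $0\le a\le1$. The noise from $j\le R^a$ is then $o(\ln R)$ throughout the arc. The noise from $j>R^a$ has $2V=Z_F^2(1-a)\ln R+O(1)$. So, in probability, the noise in $D_R$ is at most $(1-a)Z_F+o(1)$ on the arc.

With $a=0$ this gives $D_R\le Z_F+o(1)$ outside fixed small neighborhoods of the holes. Fix an integer $b$ and let $a=0,1/b,\dots,1$. In the neighborhood of hole $\alpha$, at distances between $R^{-a-1/b}$ and $R^{-a}$ (below $1/R$ if $a=1$),
\[
D_R\le(a+1/b)Z(\omega_\alpha)+(1-a)Z_F+o(1).
\]
By (\ref{mono}) this is at most $(1+1/b)Z(\omega_\alpha)+o(1)$. On the other hand $D_R(\vartheta_\alpha)\to Z(\omega_\alpha)$, because the noise at one point has variance $Z_F^2/2h_R$. Letting $b\to\infty$ proves (i).

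For (ii), take first one particle. The likelihood ratio of $\rho_1,\dots,\rho_R$ relative to the ground state is
\[
\int_0^{2\pi}e^{\gamma X_R(\varphi)-\gamma^2h_R/2}\,\frac{d\varphi}{2\pi},\qquad\gamma=\frac{\sqrt2\,Z(\omega)}{Z_F},
\]
where $X_R=\sqrt2\operatorname{Re}\sum_{j\le R}g_je^{-ij\varphi}/\sqrt j$. This is the total mass martingale of Gaussian multiplicative chaos on the circle, which is uniformly integrable for $\gamma<\sqrt2$~\cite{kahane}. That condition holds by (\ref{mono}), which proves absolute continuity. Adding the same independent sequence to both laws preserves absolute continuity, so the case of several particles follows by induction. $\square$

\textit{Proof of Theorem 3.} For real labels, $\mathsf G\,d\lambda=2\pi\,dm$ gives $\partial E_I/\partial m=(2\pi/L)v_I(\lambda_m)$. Here $v_I=2u_I/Z_I$ and
\[
u_I(\lambda)=\lambda+\sum_{m\in I}\frac{K(\lambda-\lambda_m)\,u_I(\lambda_m)}{LZ_I(\lambda_m)} .
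\]
This equation is a contraction, uniformly in $N$, in the norm $\max_m|u_I(\lambda_m)|/Z_I(\lambda_m)$. By (\ref{roots}), $u$ solves it up to $O(1/L)$. So $v_I\to v$, together with its derivatives, on bounded sets.

Moving labels by a bounded total amount moves the roots by $O(1/L)$ in total. It therefore changes the functions $v_I$ and $\xi_I^{-1}$ by $O(L^{-2})$. With $I$ the state $\nu=0$, we find that $E(\nu)-E(0)$ equals
\[
\frac{2\pi}L\sum_\alpha\sigma_\alpha\int_{m_\alpha}^{m_\alpha+\sigma_\alpha\nu_\alpha}v_I(\xi_I^{-1}(m))\,dm+O(L^{-3}).
\]
Expanding with $(\xi_I^{-1})'=2\pi/(LZ_I)$ gives (\ref{disp}). Inserting it in $\Phi$ gives the last claim. $\square$

These results have definite limits. The notch is pointlike in the sense that its width is $o(L)$. We have not determined its microscopic profile or the displacement caused by one collision. The noise of the filter falls only logarithmically with $R$, so we make no claim about visibility in small samples. The point $c=\infty$, where $Z\equiv Z_F$, lies exactly on the threshold and is not covered. Nor do we treat the nonintegrable lattice of~\cite{letter}, or the injected tanh condensate, whose excess energy is extensive; both may well show the decay that Mishmash and Carr expect. For solitons built from holes in the continuum gas, however, delocalization without decay persists at every finite coupling.

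\end{document}
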